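\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[proposition]{Fact}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Hc{H_{\mathrm{conf}}}
\def\Hom{\mathrm{Hom}}
\def\dist{\mathrm{dist}}
\def\id{\mathrm{id}}

\begin{document}

\title[Conformal cohomology of QI manifolds]{Quasiisometric manifolds separated by conformal cohomology: the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Motivation}

This paper determines the dimensions and degrees in which conformal cohomology can distinguish diffeomorphic manifolds with cocompact isometry groups and borderline conformal type. It also shows that this can happen when the manifolds have the same large scale geometry.

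Conformal cohomology is a quasiconformal (QC) invariant due to V.~Gol'dshtein and M.~Troyanov, \cite{GT}. In \cite{FLNOP}, capacities are used to prove that QC maps between geodesic Lie groups are quasiisometries (QI), unless the groups are \emph{conformally liminal parabolic}, as Euclidean spaces and Heisenberg groups are. P.~Pansu and F.~Tripaldi have studied this remaining conformal type. They construct pairs of diffeomorphic Riemannian manifolds, and pairs of contactomorphic subRiemannian manifolds, which are conformally liminal parabolic, have cocompact isometry groups, and are separated by conformal cohomology in degree $2$, \cite[Theorems 1.1 and 1.2]{PT}. Their examples have dimension $28$ in the Riemannian case and $27$ in the contact case. They are modelled on two different Carnot groups and their cohomology is computed through QI invariance, so the two members of a pair are not QI.

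The examples below are all QI to a Euclidean space or a Heisenberg group. They differ in the way homology classes are distorted as they are carried to infinity. The closest precedent for this mechanism is J.~Lott's study of the $L^2$ cohomology of cyclic covers of mapping tori, \cite{Lott}. Other differences between diffeomorphic manifolds of bounded geometry were found in \cite{ABW}, using characteristic classes.

\subsection{Results}

We consider connected Riemannian manifolds of dimension $m\ge2$ and contact subRiemannian manifolds of dimension $m=2n+1\ge3$. The Hausdorff dimension is $Q=m$ in the first case and $Q=m+1$ in the second. In the contact case, forms are Rumin forms and $d$ is Rumin's differential, \cite{Rumin}. Set $p_k=Q/k$, except in the contact case for $k>n$, where $p_k=Q/(k+1)$. The conformal cohomology
$$
\Hc^k(M)=L^{p_{k-1},p_k}H^k(M)
$$
is the space of closed $L^{p_k}$ $k$-forms modulo those which have a primitive in $L^{p_{k-1}}$. Thus $\Hc^2=L^{Q,Q/2}H^2$, except in contact dimension $3$, where it is $L^{4,4/3}H^2$. Liminal parabolicity is meant as in \cite[Definitions 2.4 and 2.5]{PT}.

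Call a subset $J\subset\{2,\ldots,m-1\}$ \emph{symmetric} if it is invariant under $k\mapsto m+1-k$.

\begin{theorem}\label{riem}
Let $m\ge3$ and $\epsilon>0$. There are an $m$-manifold $M$ and Riemannian metrics $g_J$ on $M$, indexed by the symmetric sets $J$, with the following properties.
\begin{enumerate}
\item Each $g_J$ is invariant under a cocompact action of $\Z^m$.
\item The distance functions of any two $g_J$ differ by at most $\epsilon$.
\item Each $(M,g_J)$ is conformally liminal parabolic.
\item For $2\le k\le m-1$, $\Hc^k(M,g_J)\ne0$ if and only if $k\in J$.
\end{enumerate}
In particular, no two of these metrics are QC equivalent.
\end{theorem}

\begin{theorem}\label{cont}
Let $m\ge3$ be odd and $\epsilon>0$. There are a contact $m$-manifold $(M,\xi)$ and subRiemannian metrics $g_J$ on $\xi$, indexed by the symmetric sets $J$, which have properties (1)--(4) with a Heisenberg lattice in place of $\Z^m$. No two of them are QC equivalent.
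\end{theorem}

Conformal cohomology never vanishes in degrees $1$ and $m$ (Lemma \ref{extreme}). So the range obtained is the whole possible range.

\begin{corollary}
There are pairs of diffeomorphic (resp. contactomorphic) conformally liminal parabolic $m$-manifolds with cocompact isometry groups, such that $\Hc^k$ vanishes for exactly one member, if and only if $2\le k\le m-1$. In this range the two members can be taken QI. In particular, the degree $2$ phenomenon of \cite{PT} occurs exactly in dimensions $m\ge3$.
\end{corollary}

The Riemannian examples of \cite{PT} are simply connected, and those of Theorem \ref{riem} are not. Simple connectivity can be achieved in a smaller range, which is again sharp.

\begin{theorem}\label{simply}
Let $1\le k\le m$. The following are equivalent.
\begin{enumerate}
\item There are diffeomorphic simply connected Riemannian $m$-manifolds $M$ and $N$, with cocompact isometry groups and QI to $\R^m$, such that $\Hc^k(M)\neq0$ and $\Hc^k(N)=0$.
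\item Either $3\le k\le m-2$, or $k=2$ and $m\ge6$.
\end{enumerate}
\end{theorem}

The bound $m\ge 6$ comes from comparing $p_2=m/2$ with the Fourier restriction exponent $2m/(m-1)$. We do not treat simply connected pairs of other QI types. We also note that the contact structure in Theorem \ref{cont} is overtwisted.

\subsection{The construction}\label{construction}

Put $\nu=m-1\geq 2$. The model space is $G=\R^\nu\times\R$, with group law
$$
(x,t)(x',t')=(x+x',t+t'+\sigma(x,x')).
$$
In the Riemannian case, $\sigma=0$ and $G$ is Euclidean. In the contact case, $\sigma$ is the standard symplectic form, and $G$ is the Heisenberg group with contact form $dt-\sigma(x,dx)$ and horizontal metric $|dx|^2$. Let $\Gamma=\Z^\nu\times\Z$ and $T=(0,1)\in\Gamma$.

\begin{fact}\label{known}
\begin{enumerate}
\item $\Hc^k$ is a QC invariant. See \cite{GT} in the Riemannian case, and \cite[Proposition 3.1]{PT}, based on \cite{KMX}, in the contact case.
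\item $G$ is conformally liminal parabolic. So is every Riemannian or contact manifold of the same Hausdorff dimension which has a cocompact isometry group and is QI to $G$, \cite[Section 1.4, Propositions 2.19 and 2.23]{PT}.
\item $\Hc^k(G)=0$ for $2\le k\le m-1$, \cite[Theorem 1.1 and Section 2.1]{BFP}.
\end{enumerate}
\end{fact}

Let $D=\{|x|\le1/3\}\subset\R^\nu$. Let $W$ be the connected sum of $D$ with a closed oriented manifold, performed inside $\{|x|<1/6\}$. The annulus $\{1/6\le|x|\le1/3\}\subset W$ is the \emph{collar}. Its complement in $W$ is denoted by $W_0$. Given a diffeomorphism $\phi$ of $W$ with compact support in $W_0$, let $T$ act on $W\times\R$ by
$$
T_\phi(w,t)=(\phi(w),t+1).
$$
The $\Gamma$-translates of $D\times\R$ form a copy of $\Gamma\times_{\langle T\rangle}(D\times\R)$ in $G$. Replace it with $\Gamma\times_{\langle T\rangle}(W\times\R)$, glued along the collars. The result is a manifold $M_\phi$ with a free, proper, cocompact action of $\Gamma$. The copies of $W\times\R$ in $M_\phi$ are the \emph{tubes}, and the copies of $W_0\times\R$ are the \emph{cores}.

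Fix representatives of $\Gamma/\langle T\rangle$. They identify each tube with $W\times\R$, by gluing maps which do not involve $\phi$. So all the $M_\phi$ are one manifold $M$, and only the action of $\Gamma$ depends on $\phi$. Every invariant metric on $M_\phi$ is QI to $G$, by the \v{S}varc--Milnor lemma. Homology is taken with real coefficients.

\begin{proposition}\label{monodromy}
Equip $M_\phi$ with an invariant Riemannian, resp. contact subRiemannian, structure. For $2\le k\le m-1$, $\Hc^k(M_\phi)\ne0$ if and only if $\phi_*$ has an eigenvalue of modulus $1$ on $H_{k-1}(W)$.
\end{proposition}

\begin{proposition}\label{distances}
Consider finitely many $\phi$, and on each $M_\phi$ an invariant structure equal to that of $G$ outside the cores. After a common invariant conformal change, the distance between two points outside the tubes does not depend on $\phi$.
\end{proposition}

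In Section \ref{matrices}, we take for $W$ a connected sum of $D$ with tori. We construct diffeomorphisms $\phi_J$ of $W$ which have an eigenvalue of modulus $1$ on $H_{k-1}(W)$ exactly when $k\in J$. For $m=3$, $M$ is the product of $\R$ with a plane carrying a handle at each lattice point. The identity gives a product metric, with $\Hc^2\ne0$. A hyperbolic twist of the handle gives $\Hc^2=0$.

\subsection{Riemannian case}

Let $g_J$ be an invariant metric on $M_{\phi_J}=M$, chosen as in Proposition \ref{distances}. Properties (3) and (4) follow from Fact \ref{known} and Proposition \ref{monodromy}. Fix $w_0\in\partial W$. Since $T_{\phi_J}$ acts cocompactly on $W\times\R$, a point $(w,t)$ of a tube lies at bounded $g_J$-distance from $(w_0,t)$. Hence the distance functions of the $g_J$ differ by a bounded amount. Multiplying all metrics by a small constant gives (2). This proves Theorem \ref{riem}.

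\subsection{Contact subRiemannian case}

One more input is needed.

\begin{proposition}\label{contact}
Each $M_{\phi_J}$ carries an invariant contact structure $\xi_J$, equal to that of $G$ outside the cores. Moreover $\xi_\emptyset$ is mapped to $\xi_J$ by a diffeomorphism $F_J$ of $M$ which is the identity outside the cores, preserves each core, and changes $t$ by at most $8$.
\end{proposition}

Choose invariant metrics on the $\xi_J$ as in Proposition \ref{distances}, and pull them back by $F_J$ to $\xi=\xi_\emptyset$. For each pulled back metric, $(w,t)$ still lies at bounded distance from $(w_0,t)$. The argument of the Riemannian case now proves Theorem \ref{cont}.

\subsection{Organization of the paper}

The remaining sections supply the following.
\begin{itemize}
\item Section \ref{coverings} reduces the conformal cohomology of a class of periodic manifolds to difference equations on $\Gamma$.
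\item Section \ref{tubes} proves Propositions \ref{monodromy} and \ref{distances}, and constructs the $\phi_J$.
\item Section \ref{contactsec} proves Proposition \ref{contact}.
\item Section \ref{sc} proves Theorem \ref{simply}.
\end{itemize}

\section{Conformal cohomology of coverings}\label{coverings}

\subsection{Extreme degrees}

\begin{lemma}\label{extreme}
For every $M$, $\Hc^1(M)\ne0$ and $\Hc^m(M)\ne0$.
\end{lemma}

\begin{proof}
Work in a chart, a Darboux chart in the contact case, and let $\rho$ be a smooth homogeneous norm. Let $u\ge0$ be compactly supported, smooth away from the origin, and equal to $\log\log(1/\rho)$ near the origin. Then $du\in L^Q$, and $du$ has no bounded primitive. Thus $\Hc^1(M)\neq0$.

Since $u$ is unbounded, there is an integrable $f\ge0$, supported in the chart, with $\int fu=+\infty$. Suppose that $f\,\mathrm{vol}=d\alpha$ with $\alpha\in L^{Q/(Q-1)}$. Integration by parts gives $\int f\min(u,s)\le C\|du\|_Q\|\alpha\|_{Q/(Q-1)}$ for all $s>0$, a contradiction. Thus $\Hc^m(M)\neq0$.
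\end{proof}

\subsection{Local homotopies}

Let $r_k\in\{1,2\}$ be the order of $d$ on $(k-1)$-forms, so that $1/p_k-1/p_{k-1}=r_k/Q$. We use the following, see \cite[Sections 2 and 4]{BFP}. On compactly supported forms on $G$, one has $1=dK+Kd$. Here $K$, on $k$-forms, is convolution with a kernel which is smooth away from the origin and homogeneous of degree $r_k-Q$.

Cut this kernel off to a small neighborhood of the origin, and keep the notation $K$. Then
$$
1=dK+Kd+\mathcal S,
$$
where $\mathcal S$ is convolution with a smooth kernel of small support. The operator $K$ is bounded on each $L^s$. For $2\le k\le m-1$, it is bounded from $L^{p_k}$ to $L^{p_{k-1}}$ on $k$-forms, by the Hardy--Littlewood--Sobolev inequality, \cite{Folland}. If $\chi$ is a test function, the commutator $[d,\chi]$ has order $r_k-1$ in horizontal derivatives. Hence $[d,\chi]K$ is bounded on each $L^s$ as well.

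\subsection{Discretization}

The next statement is a form of the de Rham theorems of \cite{Ducret} and \cite{Pansu}. We give a proof which covers both settings. Write $\ell^s=\ell^s(\Gamma)$.

\begin{proposition}\label{derham}
Let $\Gamma$ act freely, properly and isometrically on $M$, with compact quotient $X$. Let $2\le k\le m-1$, $p=p_k$ and $q=p_{k-1}$. Then $\Hc^k(M)$ is isomorphic to the image of $H^k(X;\ell^p)\to H^k(X;\ell^q)$.
\end{proposition}

\begin{proof}
An $L^s$ form on $M$ is an $L^s$ form on $X$ with values in the flat bundle of fibre $\ell^s$. Call it \emph{$s$-smooth} over an open subset of $X$ if it is $C^\infty$ there as an $\ell^s$-valued form. By de Rham's theorem with local coefficients, the complex of $s$-smooth forms computes $H^*(X;\ell^s)$, compatibly with the inclusion $\ell^p\subset\ell^q$. This holds for Rumin's complex too, since its homotopy equivalence with de Rham's complex is given by differential operators.

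\emph{Claim.} Let $1\le j\le m-1$ and $s=p_j$. Let $\alpha$ be an $L^s$ $j$-form such that $d\alpha$ is $s$-smooth. Then $\alpha-d\beta$ is $s$-smooth for some $\beta\in L^s$, which lies in $L^{p_{j-1}}$ if $j\ge2$.

Choose finitely many evenly covered (Darboux) charts of $X$, and functions $\chi_i$ compactly supported in them, such that the interiors $O_i$ of the sets $\{\chi_i=1\}$ cover $X$. Apply $K$ sheet by sheet over the $i$-th chart, and put $\beta_i=\chi_iK\alpha$. This form has the required integrability, by the bounds on $K$ and the inclusion $\ell^{p_j}\subset\ell^{p_{j-1}}$. Moreover
$$
\alpha-d\beta_i=(1-\chi_i)\alpha+\chi_i\mathcal S\alpha+\chi_iKd\alpha-[d,\chi_i]K\alpha .
$$
The right hand side is in $L^s$ and has differential $d\alpha$. It is $s$-smooth over $O_i$. Since the kernel of $K$ is smooth away from the origin, it is also $s$-smooth wherever $\alpha$ was. Performing this operation for each $i$ in turn proves the claim.

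The claim for $j=k$ shows that the natural map $H^k(X;\ell^p)\to\Hc^k(M)$ is onto. The claim for $j=k-1$ shows that a $p$-smooth form has an $L^q$ primitive if and only if it has a $q$-smooth primitive. So this map has the same kernel as $H^k(X;\ell^p)\to H^k(X;\ell^q)$.
\end{proof}

\subsection{A vanishing criterion}

Let $\Gamma$ be the lattice of Section \ref{construction} and $\Lambda=\R[\Gamma]$.

\begin{proposition}\label{criterion}
Let $X$ be a closed oriented $m$-manifold and $\pi:X\to\Gamma\backslash G$ a map of degree one. Let $M$ be the induced $\Gamma$-covering of $X$, with an invariant Riemannian, resp. contact subRiemannian, structure. Suppose that for each $j\ge1$ there is an exact sequence
$$
0\to F_j'\xrightarrow{P_j}F_j\to H_j(M)\to0,
$$
where $F_j$ and $F_j'$ are finitely generated free $\Lambda$-modules. Let $2\le k\le m-1$, $p=p_k$ and $q=p_{k-1}$. Then $\Hc^k(M)=0$ if and only if both of the following hold.
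\begin{itemize}
\item[(a)] $P_k^*$ is injective on $\Hom_\Lambda(F_k,\ell^p)$.
\item[(b)] $\Hom_\Lambda(F'_{k-1},\ell^p)\subset P_{k-1}^*\Hom_\Lambda(F_{k-1},\ell^q)$.
\end{itemize}
\end{proposition}

\begin{proof}
The cellular chain complexes $C(M)$ and $C(G)$ are finite complexes of free $\Lambda$-modules. Since $\pi$ has degree one, Poincar\'e duality with coefficients in $\Lambda$ turns $\pi^*$ into a chain map $C(G)\to C(M)$ which splits $\pi_*$, \cite[Lemma 2.2]{Wall2}. This map induces an isomorphism on $H_0$.

Let $E^j$ be the complex $F_j'\to F_j$, placed in degrees $j+1$ and $j$. Map each basis element of $F_j$ to a cycle which represents its class in $H_j(M)$. Map each basis element $f'$ of $F_j'$ to a chain which bounds the cycle assigned to $P_jf'$. This gives chain maps $E^j\to C(M)$. As $G$ is contractible, the sum
$$
C(G)\oplus\bigoplus_{j\ge1}E^j\to C(M)
$$
is an isomorphism in homology. Both sides are bounded complexes of free modules, so it is a chain homotopy equivalence. Hence, naturally in the $\Lambda$-module $V$,
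$$
H^k(X;V)\simeq H^k(\Gamma\backslash G;V)\oplus\ker P_k^*\oplus\operatorname{coker}P_{k-1}^*,
$$
where $P_j^*:\Hom_\Lambda(F_j,V)\to\Hom_\Lambda(F_j',V)$.

Consider the map induced by $\ell^p\subset\ell^q$. It vanishes on the first summand, by Fact \ref{known}(3) and Proposition \ref{derham} applied to $G$. It is injective on the second summand. It vanishes on the third exactly when (b) holds. Proposition \ref{derham}, applied to $M$, concludes.
\end{proof}

\section{Tubes}\label{tubes}

\subsection{Cohomology}

\begin{proof}[Proof of Proposition \ref{monodromy}]
Choose a map $c:W\to D$ which is the identity near the collar, sends $W_0$ into $\{|x|<1/6\}$, and sends the support of $\phi$ to $0$. Since $c\circ\phi=c$, the map $c\times\id$ extends to an equivariant map $M_\phi\to G$. The induced map of quotients has degree one.

The manifold $M_\phi$ is an $\R$-bundle over the manifold obtained from $\R^\nu$ by inserting a copy of $W$ at each lattice point. By the Mayer--Vietoris sequence, for $j\ge1$, $H_j(M_\phi)$ is the direct sum of the homologies of the tubes. In other words,
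$$
H_j(M_\phi)=\Lambda\otimes_{\R[T^{\pm1}]}H_j(W),
$$
where $T$ acts on $H_j(W)$ by $\phi_*$. So Proposition \ref{criterion} applies, with $F_j=F'_j=\Lambda\otimes_\R H_j(W)$ and $P_j=T\otimes1-1\otimes\phi_*$. The operator $P_j^*$ acts on $H^j(W)$-valued functions on $\Gamma$, separately on each coset of $\langle T\rangle$. On a coset it reads
$$
(P_j^*u)(i)=u(i-1)-Bu(i),\qquad i\in\Z,
$$
where $B$ is the automorphism $\phi^*$ of $H^j(W)$.

If $u\in\ell^p$ and $P_j^*u=0$, then $B^iu(0)\to0$ both as $i\to+\infty$ and as $i\to-\infty$. This forces $u(0)=0$. So (a) always holds.

Now take $j=k-1$. Suppose $B$ has no eigenvalue of modulus $1$. Split $H^j(W)$ into the contracting and expanding subspaces of $B$. On each of them, a geometric series inverts $P_j^*$ on $\ell^p$. So (b) holds.

Suppose instead that $e\circ B=\lambda e$, where $|\lambda|=1$ and $e$ is a nonzero complex valued linear form on $H^j(W)$. Pick $v$ with $e(v)\ne0$, and assume that $P_j^*u=\delta_0v$ for some $u\in\ell^q$. Then $w=e\circ u$ satisfies
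$$
w(i-1)-\lambda w(i)=\delta_0(i)\,e(v).
$$
Thus $|w|$ is constant on $\{i\ge0\}$ and on $\{i<0\}$. Since $q<\infty$, $w=0$, which contradicts the equation at $i=0$. So (b) fails.
\end{proof}

\subsection{Distances}

\begin{proof}[Proof of Proposition \ref{distances}]
Let $0<\delta<1/24$ and $\lambda>1$. Let $W'$ be the union of $W_0$ with the part of the collar where $|x|\le1/4-\delta$. In each tube, multiply lengths by a smooth function with values in $[1,\lambda]$, which equals $\lambda$ on $W'\times\R$, depends only on $|x|$ on the collar, and equals $1$ where $|x|\ge1/4$.

Consider an arc in $W'\times\R$ which meets the core and has its endpoints on $\partial W'\times\R$, at heights $t$ and $t'$. Along it, $|x|$ varies by at least $1/24$. Also $dt$ is bounded on $W\times\R$ for each of the original metrics, by cocompactness. So the new length of the arc is at least $c\lambda(1+|t-t'|)$, where $c>0$ does not depend on $\delta$, $\lambda$ or $\phi$.

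The endpoints can be joined in another way. From each of them, move radially to $\{|x|=1/4\}$; radial segments are horizontal in the contact case. Then travel in $\{1/4\le|x|\le1/3\}\times\R$. This region is connected and invariant under vertical translations, so the total length can be made at most $2\lambda\delta+C(1+|t-t'|)$. Here $C$ does not depend on $\delta$, $\lambda$ or $\phi$. In the contact case, this uses Chow's theorem.

Take $\delta<c/4$ and $\lambda>2C/c$. The second path is then strictly shorter. So a minimizing curve between points outside the tubes never meets a core. Outside the cores, all the metrics agree.
\end{proof}

\subsection{Constructing the monodromies}\label{matrices}

For $r\ge2$, let $A_r\in SL_r(\Z)$ be the companion matrix of $z^r-3z^{r-1}+(-1)^r$. By Rouch\'e's theorem, $r-1$ of its eigenvalues have modulus $<1$. The product of all eigenvalues is $1$. Hence no product of a proper nonempty subfamily of them has modulus $1$. The last statement also holds for $A_1=(1)$.

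For $1\le j\le\nu/2$, put $B_j=A_j\oplus A_{\nu-j}^N\in SL_\nu(\Z)$. If $N$ is large, a product of a subfamily of the eigenvalues of $B_j$ has modulus $1$ only when it uses all or none of the eigenvalues of each block. Therefore, for $1\le i\le\nu-1$,
\begin{itemize}
\item $\bigwedge^iA_\nu$ has no eigenvalue of modulus $1$;
\item $\bigwedge^iB_j$ has one if and only if $i\in\{j,\nu-j\}$.
\end{itemize}

Let $W$ be the connected sum of $D$ with tori $\T^\nu_j$, $1\le j\le\nu/2$, each attached to $D$ at its origin. Let $J$ be a symmetric set. On $\T^\nu_j$, take the linear map $B_j$ if $j+1\in J$, and $A_\nu$ otherwise. Isotope it to be the identity on a fixed ball $\Delta_j$ around the origin, inside which the connected sum takes place. Extending by the identity gives $\phi_J$.

For $1\le i\le\nu-1$, $H_i(W)$ is the sum of the spaces $H_i(\T_j^\nu)=\bigwedge^i\R^\nu$. Since $(j+1)+(\nu-j+1)=m+1$, the map $\phi_J$ has an eigenvalue of modulus $1$ on $H_{k-1}(W)$ exactly when $k\in J$.

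\section{Contact structures}\label{contactsec}

In this section $\nu=2n$. We rely on the $h$-principle of M.~Borman, Y.~Eliashberg and E.~Murphy, combined with Gray's stability theorem. A \emph{formal homotopy} is a homotopy through almost contact structures.

\begin{fact}[{\cite[Theorems 1.1 and 1.2]{BEM}}]\label{bem}
Let $A$ be a closed subset of an odd dimensional manifold $Z$.
\begin{enumerate}
\item An almost contact structure which is contact near $A$ is formally homotopic, relative to a neighborhood of $A$, to a contact structure.
\item Assume $Z\setminus A$ is connected and relatively compact. Consider two contact structures which agree near $A$, are overtwisted on $Z\setminus A$, and are formally homotopic relative to a neighborhood of $A$. Then one is mapped to the other by a diffeomorphism equal to the identity near $A$.
\end{enumerate}
\end{fact}

Below, all structures on $W\times\R$ agree with that of $G$ near the product of the collar with $\R$, and all homotopies are fixed there.

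\subsection{Almost contact structures}

\begin{lemma}\label{formal}
There is an almost contact structure $\eta$ on $W\times\R$, invariant under vertical translations, such that each $(\phi_J\times\id)_*\eta$ is formally homotopic to $\eta$ through translation invariant structures.
\end{lemma}

\begin{proof}
Use the coordinate framing of $TW\oplus\R$ on the part of $W$ coming from $D$, and the constant framing on each $\T_j^\nu\setminus\Delta_j$. Across a neck $S^{\nu-1}\times[0,1]$, these framings differ by the clutching map of $TS^\nu$. This map is null-homotopic in $SO(\nu+1)$. So they extend to a framing of $TW\oplus\R$.

In the coordinate framing, the contact structure of $D\times\R$ is a map $a$ from $D$ to the space of linear almost contact structures on $\R^{\nu+1}$. Let $c:W\to D$ be the identity near the collar, and equal to $0$ on each $\T_j^\nu\setminus\Delta_j$. Define $\eta$ by the map $a\circ c$, read in the chosen framing.

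On $\T_j^\nu$, the differential of $\phi_J$ is a map $\T_j^\nu\to GL_\nu^+(\R)$, equal to the identity matrix on $\Delta_j$. It is freely homotopic to a constant, because $\phi_J$ is isotopic to a linear map. The target is a connected Lie group and $\Delta_j$ is a ball, so this map is null-homotopic relative to $\Delta_j$. Since $\eta$ is constant in the framing on $\T_j^\nu\setminus\Delta_j$, such null-homotopies give the required formal homotopy.
\end{proof}

\subsection{Invariant contact structures}

Fix $J$ and write $\phi=\phi_J$. Let $(\eta_t)_{t\in[0,1]}$ be the homotopy of Lemma \ref{formal}, made stationary near its ends. Extend it to $t\in\R$ by $\eta_{t+1}=(\phi\times\id)_*\eta_t$. The structure equal to $\eta_t$ along $W\times\{t\}$ is $T_\phi$-invariant. Replacing $\eta_t$ with $\eta_{st}$, $s\in[0,1]$, shows that it is formally homotopic to $\eta$.

Pass to the quotient $(W\times\R)/T_\phi$. Deform the structure so that it is contact and overtwisted on a small ball in $W_0\times(0,1)$. Then apply Fact \ref{bem}(1), relative to this ball and to the collar, and lift the result. We obtain a $T_\phi$-invariant contact structure on $W\times\R$. It is formally homotopic to $\eta$, and overtwisted on each $W_0\times(i,i+1)$, $i\in\Z$. Together with the contact structure of $G$, it defines the invariant structure $\xi_J$ on $M_{\phi_J}$.

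\subsection{Comparing them}

Proposition \ref{contact} follows by applying the next lemma in every tube.

\begin{lemma}
Let $\zeta_0$ and $\zeta_1$ be formally homotopic contact structures on $W\times\R$, both overtwisted on each $W_0\times(i,i+1)$. Then $\zeta_0$ is mapped to $\zeta_1$ by a diffeomorphism supported in $W_0\times\R$ which changes $t$ by at most $8$.
\end{lemma}

\begin{proof}
Let $(\zeta_s)$ be a formal homotopy. Let $\mu:\R\to[0,1]$ be smooth, equal to $0$ near each $[4i,4i+1]$ and to $1$ near each $[4i+2,4i+3]$. The almost contact structure $\zeta_{\mu(t)}$ is contact near all the sets $W\times[2i,2i+1]$. By Fact \ref{bem}(1), it is formally homotopic, relative to these sets, to a contact structure $\zeta$.

Consider the slab $W\times[4i,4i+4]$. The structures $\zeta$ and $\zeta_0$ agree near its boundary. The family $\zeta_{s\mu(t)}$ shows that they are formally homotopic relative to the boundary. Both are overtwisted on $W_0\times(4i,4i+1)$, where they coincide. Fact \ref{bem}(2), applied in each slab, maps $\zeta_0$ to $\zeta$ by a diffeomorphism which preserves the slabs.

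The same argument, with the slabs $W\times[4i+2,4i+6]$, maps $\zeta$ to $\zeta_1$. Each of the two diffeomorphisms changes $t$ by at most $4$.
\end{proof}

\section{Simply connected manifolds}\label{sc}

This section is Riemannian, so $\Gamma=\Z^m$ and $p_k=m/k$.

\subsection{Examples in degrees $3\le k\le m-2$}

The following lemma is classical, see \cite{Wall1}.

\begin{lemma}\label{slide}
Let $2\le j\le\nu/2$, $V=S^j\times S^{\nu-j}$, $W=D\#V\#V$ and $A\in SL_2(\Z)$. There is a diffeomorphism of $W$, equal to the identity near $\partial W$, whose eigenvalues on reduced homology are those of $A$ and $A^{-1}$. If $j<\nu/2$, it acts by $A$ on $H_j(W)=\R^2$.
\end{lemma}

\begin{proof}
The manifold $V\#V$ bounds a handlebody $H$, made of a ball and two trivially attached $j$-handles. Sliding one handle over the other changes the basis of $H_j(H)$ by an elementary matrix. The new attaching spheres form a trivial link, by general position, since $\nu\ge2j$. Their framings lie in the stable range, and they are standard because $H$ is parallelizable. So elementary matrices, and hence $A$, are induced by orientation preserving diffeomorphisms of $H$.

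Restrict to $\partial H$, and isotope to the identity on a disc. The reduced homology of $W$ is an extension of $H_j(H)$ by its dual, which gives the eigenvalues.
\end{proof}

Let $3\le k\le m-2$ and $j=\min(k-1,m-k)$. Apply the lemma with $A=A_2$ to get $\phi$, which may be taken supported in $W_0$. The manifolds $M_{\id}$ and $M_\phi$ are simply connected, and $H_{k-1}(W)\ne0$. By Proposition \ref{monodromy}, $\Hc^k(M_{\id})\ne0$ and $\Hc^k(M_\phi)=0$.

\subsection{Examples in degree $2$}

Let $m\ge6$, $V=S^2\times S^{\nu-2}$ and $Y=\T^\nu\#V\#V$. Let $\tilde Y$ be the universal cover and $\Lambda_0=\R[\Z^\nu]$. For $j\ge1$, $H_j(\tilde Y)$ is a finitely generated free $\Lambda_0$-module. One has $H_1(\tilde Y)=0$, and $H_2(\tilde Y)$ has a basis $a_1,a_2$ given by the two factors $S^2$.

Given $\gamma\in\Z^\nu$, join the two punctured copies of $V$ in $Y$ by a thickened arc in the class $\gamma$. This embeds $W=D\#V\#V$ in $Y$. The diffeomorphisms of Lemma \ref{slide} extend by the identity, and lift to $\Z^\nu$-equivariant diffeomorphisms of $\tilde Y$. On $H_2(\tilde Y)$, they realize the elementary matrices with off-diagonal entry $\pm\gamma$.

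Let $\gamma_1,\ldots,\gamma_\nu$ be the basis of $\Z^\nu$, and let $L=\sum_i(\gamma_i+\gamma_i^{-1}-2)$ be the discrete Laplacian. The matrix
$$
\begin{pmatrix}L&1\\-1&0\end{pmatrix}=\begin{pmatrix}1&-L\\0&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
is a product of such elementary matrices. So there is an equivariant diffeomorphism $\Phi$ of $\tilde Y$ with $\Phi_*a_1=La_1-a_2$ and $\Phi_*a_2=a_1$.

Let $M=\tilde Y\times\R$, with the action of $\Z^m=\Z^\nu\times\langle T\rangle$ given by $T(y,t)=(\Phi(y),t+1)$. Let $N$ be the same manifold, with $\Phi$ replaced by the identity. Give both invariant metrics. They are simply connected and QI to $\R^m$.

Each quotient is a $Y$-bundle over the circle. Its classifying map to $\T^m$ has degree one, since it is compatible with the projections to the circle and has degree one on a fibre. So Proposition \ref{criterion} applies, with $F_j=F'_j=\Lambda\otimes_{\Lambda_0}H_j(\tilde Y)$, and with $P_j=T\otimes1-1\otimes\Phi_*$ for $M$ and $P_j=(T-1)\otimes 1$ for $N$. In degree $2$, condition (b) is empty. Condition (a) holds for $N$, so $\Hc^2(N)=0$.

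On the other hand, $H_2(M)\simeq\Lambda/(T+T^{-1}-L)$. Hence $\Hc^2(M)\ne0$ as soon as the equation
\begin{equation}\label{wave}
u(x,t+1)+u(x,t-1)=Lu(x,t)
\end{equation}
has a nonzero solution $u\in\ell^{m/2}(\Z^m)$. We obtain one by the Fourier method of \cite{Puls}. For $\theta\in\R^\nu$ near $0$, put
$$
\psi(\theta)=\arccos\Big(\sum_i(\cos\theta_i-1)\Big)=\frac\pi2+\frac{|\theta|^2}2+O(|\theta|^4).
$$
The graph of $\psi$ has nonzero Gaussian curvature near $0$. Let $\chi\ge0$ be a bump function supported there, and set
$$
u(x,t)=\int\cos\big(x\cdot\theta+t\psi(\theta)\big)\,\chi(\theta)\,d\theta .
$$
This solves (\ref{wave}), and $u(0)>0$. By stationary phase, \cite[Chapter VIII, Theorem 1]{Stein}, $|u(z)|\le C(1+|z|)^{-(m-1)/2}$. So $u\in\ell^p(\Z^m)$ for all $p>2m/(m-1)$. Since $m\ge6$, this includes $p=m/2$.

This proves that (2) implies (1) in Theorem \ref{simply}.

\subsection{Periods of $L^p$ forms}

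The converse uses a counting argument. The exponent in the next proposition is the threshold for $\ell^p$ zero divisors in the group ring of $\Z^m$, found in \cite{Puls} and \cite{LP}. The proof is in the spirit of the F\o lner argument of \cite{Elek} for $p=2$.

\begin{proposition}\label{periods}
Let $M$ be an oriented Riemannian $m$-manifold with cocompact isometry group, in which balls of radius $R\ge1$ have volume comparable to $R^m$. Assume that every compactly supported closed $k$-form is exact. Then every closed $L^p$ $k$-form with $1\le p\le2m/(m-1)$ is exact.
\end{proposition}

\begin{proof}
Suppose that $\omega\in L^p$ is closed and not exact. Then there is a smooth closed $(m-k)$-form $\eta$, supported in a ball $B(o,r)$, with $\int\omega\wedge\eta=1$. The assumption means that the pairing $H_c^k\times H_c^{m-k}\to\R$ vanishes. So $\eta$ is exact.

For large $R$, choose isometries $g_1,\ldots,g_N$ such that the points $g_io$ form a maximal $1$-separated subset of the part of the orbit of $o$ lying in $B(o,R)$. Then $N$ is comparable to $R^m$. Define a matrix $a$ by
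$$
a_{ij}=\int\omega\wedge(g_i^{-1}g_j)_*\eta=\pm\int(g_i)_*\omega\wedge(g_j)_*\eta ,
$$
where the sign depends only on $i$. Its trace is $N$.

\emph{Rank.} By the pigeonhole principle, there is $R'\in[R+r,2R+r]$ such that the $1$-neighborhood of the layer $\{R'\le\dist(o,\cdot)\le R'+1\}$ has volume at most $CR^{m-1}$. Cover this layer by $O(R^{m-1})$ small convex balls with bounded overlap, and let $U$ be their union. The nerve of this covering has $O(R^{m-1})$ simplices, so
$$
\dim H_c^{m-k}(U)=\dim H_k(U)\le CR^{m-1}.
$$
Write $(g_j)_*\eta=d\beta_j$. Let $\chi$ be smooth, equal to $1$ on $B(o,R')$ and supported in $B(o,R'+1)$. In $H_c^{m-k}(M)$, the form $(g_j)_*\eta$ is cohomologous to
$$
(g_j)_*\eta-d(\chi\beta_j)=-d\chi\wedge\beta_j,
$$
which is supported in $U$. Therefore $\operatorname{rank}a\le CR^{m-1}$.

\emph{Size of the rows.} Fix $i$. The points $x_j=g_i^{-1}g_jo$ are $1$-separated, and $|a_{ij}|\le C\|\omega\|_{L^p(B(x_j,r))}$. Given $\epsilon>0$, choose a ball outside which $\omega$ has $L^p$ norm less than $\epsilon$. The indices $j$ such that $B(x_j,r)$ meets this ball contribute at most a constant $C_\epsilon$ to $\sum_ja_{ij}^2$. The other entries form a vector of $\ell^p$ norm at most $C\epsilon$. So its $\ell^{2m/(m-1)}$ norm is at most $C\epsilon$ as well. H\"older's inequality gives
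$$
\sum_ja_{ij}^2\le C_\epsilon+C\epsilon^2N^{1/m}\le C_\epsilon+C\epsilon^2R .
$$

Now use $(\operatorname{tr}a)^2\le(\operatorname{rank}a)\sum_{i,j}a_{ij}^2$. It yields $N\le CR^{m-1}(C_\epsilon+\epsilon^2R)$, with $C$ independent of $\epsilon$ and $R$. For small $\epsilon$ and large $R$, this contradicts $N\ge cR^m$.
\end{proof}

\subsection{The excluded cases}

By Lemma \ref{extreme}, degrees $1$ and $m$ cannot occur in Theorem \ref{simply}(1). It remains to exclude $k=2$ for $3\le m\le5$, and $k=m-1$ for $m\ge3$.

Let $M$ be simply connected, with cocompact isometry group, and QI to $\R^m$. It has bounded geometry and uniformly vanishing cohomology up to degree $1$. Among such $m$-manifolds, the kernel of $\Hc^2\to H^2$ is a QI invariant, by \cite[Theorem 1]{Pansu}. It vanishes for $\R^m$. Hence
\begin{equation}\label{exact}
\text{every exact $L^{m/2}$ $2$-form on $M$ has a primitive in $L^m$.}
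\end{equation}

\subsubsection{Degree $2$}
Let $3\le m\le5$, and let $N$ be diffeomorphic to $M$ with $\Hc^2(N)=0$. Every compactly supported closed $2$-form on $N$ is exact, so the same holds on $M$. Since $m/2\le2m/(m-1)$, Proposition \ref{periods} shows that every closed $L^{m/2}$ $2$-form on $M$ is exact. By (\ref{exact}), $\Hc^2(M)=0$.

\subsubsection{Degree $m-1$}
We show that $\Hc^{m-1}(M)$ always vanishes. Let $\omega$ be a closed $(m-1)$-form in $L^{m/(m-1)}$.

First, $\int du\wedge\omega=0$ whenever $du\in L^m$. Indeed, by truncation one may assume that $u$ is bounded. The volume growth of $M$ provides logarithmic cut-offs $0\le\chi_i\le1$, with $\chi_i\to1$ and $\|d\chi_i\|_m\to0$. Then $d(\chi_iu)\to du$ in $L^m$, and $\int d(\chi_iu)\wedge\omega=0$.

Exact $2$-forms make up a closed subspace of $L^{m/2}$. By (\ref{exact}) and the open mapping theorem, for every smooth compactly supported $1$-form $\alpha$ there is $\alpha'$ with $d\alpha'=d\alpha$ and $\|\alpha'\|_m\le C\|d\alpha\|_{m/2}$. Since $M$ is simply connected, $\alpha-\alpha'=du$ for some function $u$. Hence
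$$
\Big|\int\alpha\wedge\omega\Big|=\Big|\int\alpha'\wedge\omega\Big|\le C\,\|\omega\|_{m/(m-1)}\,\|d\alpha\|_{m/2}.
$$
By the Hahn--Banach theorem, there is $\beta\in L^{m/(m-2)}$ such that $\int\alpha\wedge\omega=\int d\alpha\wedge\beta$ for all such $\alpha$. This means that $d\beta=\omega$. The proof of Theorem \ref{simply} is complete.

\end{document}
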